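\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Shrinking targets for surface diffeomorphisms]{Topological entropy and Hausdorff dimension of shrinking target sets for smooth surface diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the topological entropy and the Hausdorff dimension of shrinking target sets for $C^\infty$ diffeomorphisms of closed surfaces, without assuming uniform hyperbolicity, specification or transitivity. The centre of the target is a typical point of an arbitrary ergodic measure of positive entropy. The entropy is always given by an explicit formula in the Lyapunov exponents of this measure and the entropy of its homoclinic class. The dimension is given by a variational formula whenever the diffeomorphism preserves area, or the measure is an SRB measure, or the dynamics is uniformly hyperbolic. An example shows that this formula can fail under strong dissipation. Among area-preserving Anosov diffeomorphisms, the known formula for linear automorphisms characterizes them up to smooth conjugacy.
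\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed smooth Riemannian surface and let $f:M\to M$ be a $C^\infty$ diffeomorphism. For a point $z\in M$ and a function $\varphi:\N\to(0,\infty)$, the \emph{shrinking target set} and the \emph{shrinking rate} are
\[
\fS(f,\varphi,z):=\{x\in M: d(f^nx,z)<\varphi(n)\text{ for infinitely many }n\},\qquad
\tau:=\liminf_{n\to\infty}\frac{-\ln\varphi(n)}{n}.
\]

Hill and Velani \cite{HV95,HV97} introduced such sets as dynamical counterparts of the well approximable numbers. For expanding rational maps they identified the dimension with the root of a pressure equation. Later work covers, among other systems, matrix transformations of tori \cite{HV99,LLVZ} and non-uniformly hyperbolic rational maps \cite{Ji}; see the survey \cite{HHL}.

Much less is known for diffeomorphisms. Hu, Persson, Wu and Zhang \cite{HPWZ} treated hyperbolic linear maps of $\mathbb T^2$. For an automorphism of entropy $\lambda$ and $0<\tau<\lambda$, they found the dimension $2\lambda/(\lambda+\tau)$. Hou, Tian and Zhang \cite{HTZ} gave lower and upper bounds for the entropy and the dimension in systems with exponential specification, which include nonlinear hyperbolic sets. Their bounds involve the weakest and the strongest rates of expansion and contraction, and they meet when these rates agree. As far as we know, the exact dimension was not known even for nonlinear Anosov diffeomorphisms of $\mathbb T^2$.

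In this paper we treat all smooth surface diffeomorphisms of positive entropy. An orbit which hits the target at time $n$ must copy the orbit of $z$ during a window around $n$, and it is free before that window. The cost of the window is set by the Lyapunov exponents of $z$. The free part is governed by the pressure of the homoclinic class of $z$. The main difficulty is the upper bound for the dimension: the free part may pass through tangencies and regions with zero exponents, where there is neither a coding nor bounded distortion.

The lower bounds use a gluing scheme as in \cite{HTZ}, with Pesin theory in the manner of Katok \cite{Katok} replacing specification. For the upper bounds we use the Yomdin--Burguet reparametrization of curves \cite{Yomdin,Burguet} and the quadrilateral argument of Buzzi, Crovisier and Sarig \cite{BCS1}. The principle that a curve creates no entropy while it does not grow comes from \cite{Burguet,BCS2}. We turn it into a pressure estimate by applying the variational principle on the disc bundle with its zero section collapsed (Proposition \ref{pressure}). Tangencies with the target are then controlled either by averaging over $z$ or by conservation of area.

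\subsection{Statement of main results}
An ergodic measure $\nu$ with entropy $h(\nu)>0$ has Lyapunov exponents $-\lambda^s(\nu)<0<\lambda^u(\nu)$, and $h(\nu)\le\lambda^u(\nu)$, by Ruelle's inequality. Throughout, we fix one such measure $\mu$ and write
\[
\lambda_s:=\lambda^s(\mu),\qquad \lambda_u:=\lambda^u(\mu),\qquad \delta:=h(\mu)/\lambda_u .
\]
Let $\cC$ be the set of ergodic measures of positive entropy that are homoclinically related to $\mu$ (see Subsection \ref{homoclinic}), and let $h^*:=\sup_{\nu\in\cC}h(\nu)$. If $f$ is transitive, then $\cC$ contains all ergodic measures of positive entropy \cite{BCS1}, so $h^*$ is the topological entropy of $f$. For $0\le\tau<\lambda_s$ put
\[
\kappa=\kappa(\tau):=\frac{\tau(\lambda_s+\lambda_u)}{\lambda_s-\tau},\qquad
s_\tau:=\sup_{\nu\in\cC}\frac{h(\nu)}{\lambda^u(\nu)+\kappa}.
\]
For $\tau>0$, the number $s_\tau$ is the unique root of $P(s)=\kappa s$, where
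\[
P(s):=\max\Big\{0,\ \sup_{\nu\in\cC}\big(h(\nu)-s\lambda^u(\nu)\big)\Big\}.
\]
We consider three alternative assumptions.

(A) $f$ preserves a measure with a smooth positive density.

(B) $s_\tau\le\delta$. This holds for every $\tau$ if $\mu$ is an SRB measure, since then $\delta=1$. It holds for every $\mu$ if $\tau$ is close to $\lambda_s$.

(C) The chain recurrence class containing $\supp\mu$ is a hyperbolic set. This holds if $f$ is Anosov, or Axiom A without cycles.

\begin{Thm}\label{main}
Let $f$ be a $C^\infty$ diffeomorphism of a closed surface, and let $\mu$ be an ergodic measure of positive entropy. For $\mu$-almost every $z$ and every $\varphi$, the set $\fS=\fS(f,\varphi,z)$ has the following properties.
\begin{enumerate}
\item If $0<\tau<\lambda_s$, then
\[
h_{top}(f,\fS)=\frac{\lambda_u}{\lambda_u+\kappa}\,h^*=\frac{1-\tau/\lambda_s}{1+\tau/\lambda_u}\,h^*.
\]
\item If $0<\tau<\lambda_s$ and one of (A), (B), (C) holds, then
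\[
\dim_H\fS=1+\sup_{\nu\in\cC}\frac{h(\nu)}{\lambda^u(\nu)+\kappa}.
\]
\item If $\tau\ge\lambda_s$, then $h_{top}(f,\fS)=0$ and $\dim_H\fS\le1$. If $\tau>\lambda_s$, then $\dim_H\fS=0$.
\end{enumerate}
\end{Thm}

The factor in (1) has the same form as the factors in \cite{HTZ}, with the exponents of the target in place of the uniform constants. The theorem is obtained from the following two results.

\subsubsection{Lower bounds}
These require no further assumption.

\begin{Thm}\label{lower}
For $\mu$-almost every $z$ and every $\varphi$ with $0\le\tau<\lambda_s$,
\[
h_{top}(f,\fS)\ge\frac{\lambda_u}{\lambda_u+\kappa}\,h^*,\qquad \dim_H\fS\ge1+s_\tau .
\]
\end{Thm}

\subsubsection{Upper bounds}
Put
\[
s'_\tau:=\sup_{\nu\in\cC}\frac{h(\nu)-\kappa\delta}{\lambda^u(\nu)}.
\]

\begin{Thm}\label{upper}
For $\mu$-almost every $z$ and every $\varphi$ with $0<\tau<\lambda_s$:
\begin{enumerate}
\item $h_{top}(f,\fS)\le\frac{\lambda_u}{\lambda_u+\kappa}h^*$;
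\item $\dim_H\fS\le1+\max\{s_\tau,s'_\tau\}$;
\item if (A) or (C) holds, then $\dim_H\fS\le1+s_\tau$.
\end{enumerate}
\end{Thm}

The term $s'_\tau$ accounts for tangencies, and it cannot be removed.

\begin{Thm}\label{example}
For every $\eps>0$ there are a $C^\infty$ diffeomorphism $f$ of $\mathbb T^2$, an ergodic measure $\mu$ of positive entropy and $\tau\in(0,\lambda_s)$ such that $s_\tau<\eps$, while for $\varphi(n)=e^{-\tau n}$,
\[
\dim_H\fS(f,\varphi,z)\ge 4/3\quad\text{for every }z\in\supp\mu .
\]
\end{Thm}

We do not determine the dimension at $\tau=\lambda_s$. When (A), (B) and (C) all fail, we have only the bounds above.

\subsection{Applications}

\subsubsection{Area-preserving maps}
Under (A), Theorem \ref{main} gives both invariants for every ergodic measure of positive entropy and every $\tau\in(0,\lambda_s)$. For instance, it applies to the measures of maximal entropy of the standard map, at every parameter with positive topological entropy. Elliptic islands and homoclinic tangencies are allowed.

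\subsubsection{Strange attractors}
By (B), both formulas hold for every ergodic SRB measure. This includes the H\'enon attractors of \cite{BY}, with the map extended from a trapping region to the sphere.

\subsubsection{Anosov diffeomorphisms}
For an Anosov diffeomorphism of $\mathbb T^2$, the number $s_\tau$ is the root of $P_{top}(-s\ln\|Df|_{E^u}\|)=\kappa s$. This gives a rigidity statement for the formula of \cite{HPWZ}.

\begin{Cor}\label{rigid}
Let $f$ be an area-preserving $C^\infty$ Anosov diffeomorphism of $\mathbb T^2$, let $\lambda$ be the positive exponent of the area, and let $0<\tau<\lambda$. For Lebesgue almost every $z$,
\[
\dim_H\fS(f,\varphi,z)\ge\frac{2\lambda}{\lambda+\tau}.
\]
Equality holds if and only if $f$ is $C^\infty$ conjugate to a linear automorphism.
\end{Cor}

\textbf{Outline of the paper.}
Section \ref{sec-pre} collects the facts we use from dimension theory and Pesin theory. Theorem \ref{lower} is proved in Section \ref{sec-lower} and Theorem \ref{upper} in Section \ref{sec-upper}. Section \ref{sec-app} contains the proofs of Theorem \ref{main}, Corollary \ref{rigid} and Theorem \ref{example}.

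\section{Preliminaries}\label{sec-pre}

A bi-Lipschitz change of metric does not affect $\tau$, and our results depend on $\varphi$ only through $\tau$. So we regard $M$ as a submanifold of a Euclidean space and use the Euclidean distance.

\subsection{Topological entropy and Hausdorff dimension}
Put $d_n(x,y)=\max_{0\le i<n}d(f^ix,f^iy)$, and let $B_n(x,\eps)$ be the open ball for $d_n$. The entropy of a set $Z$ at scale $\eps$ is the infimum of those $t$ for which $Z$ has countable covers by balls $B_{n_i}(x_i,\eps)$ with $\min n_i$ arbitrarily large and $\sum e^{-tn_i}$ arbitrarily small. Its limit as $\eps\to0$ is Bowen's entropy $h_{top}(f,Z)$ \cite{Bowen73}. We write $\cH^s_\infty$ for the Hausdorff content. If $\sum_n\cH^s_\infty(E_n)<\infty$, then $\dim_H\limsup E_n\le s$.

\begin{Lem}[Brin--Katok \cite{BK}]\label{BK}
Let $\nu$ be ergodic and $\eta>0$. There is $\eps>0$ such that for $\nu$-almost every $y$ and all large $n$, we have $\nu(B_n(y,\eps))\le e^{-n(h(\nu)-\eta)}$.
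\end{Lem}

The scale can be taken independent of $y$ because the lower local entropy at a fixed scale does not increase along orbits, and hence is almost everywhere constant.

\begin{Lem}[Marstrand \cite{Marstrand}; see {\cite[Theorems 7.7 and 10.10]{Mattila}}]\label{slice}
Let $A\subset\R^2$ be a Borel set and $0<s<1$.
\begin{enumerate}
\item If a positive measure set of horizontal lines meet $A$ in dimension at least $s$, then $\dim_HA\ge1+s$.
\item If $\dim_HA>1+s$, then for almost every direction, a positive measure set of lines in that direction meet $A$ in dimension greater than $s$.
\end{enumerate}
\end{Lem}

\subsection{Lyapunov charts}
We recall the charts of Pesin theory; see \cite{BP} and the supplement to \cite{KH}. Let $\nu$ be ergodic with exponents $-\lambda^s<0<\lambda^u$, and let $\beta>0$ be small. On an invariant set of full measure there are a measurable function $a(x)\in(0,1]$ with $|\ln a(fx)-\ln a(x)|\le\beta$ and smooth charts
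\[
\Psi_x:[-a(x),a(x)]^2\to R(x)\subset M,\qquad\Psi_x(0)=x.
\]
The map $\Psi_x$ is $C$-Lipschitz, and its inverse is $C/a(x)$-Lipschitz. In these charts $f$ and $f^{-1}$ are $\beta$-close in $C^1$ to a diagonal linear map and its inverse. The logarithms of the moduli of the diagonal entries are within $\beta$ of $\lambda^u$ and $-\lambda^s$. We may replace $a$ by any small constant multiple of it. In charts we use the maximum norm.

A point $y$ \emph{follows $x$ for $l$ steps} if $f^iy\in R(f^ix)$ for $0\le i\le l$. A \emph{$u$-curve at $x$} is the image under $\Psi_x$ of the graph of a $C^1$ self-map of $[-a(x),a(x)]$ with slope at most $1$. The following facts are standard.

(P1) Consider an orbit which follows $x$. A tangent vector in the cone $|v_2|\le|v_1|$ stays in the cone, and its norm is multiplied by $e^{\lambda^u+O(\beta)}$ at each step. If a vector is outside the cone at some time, its norm was multiplied by $e^{-\lambda^s+O(\beta)}$ at each earlier step. The same holds for the difference of two such orbits. Hence, if $y$ follows $x$ for $l$ steps,
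\begin{equation}\label{close}
d(f^iy,f^ix)\le C\big(e^{-i(\lambda^s-O(\beta))}+e^{-(l-i)(\lambda^u-O(\beta))}\big)\qquad(0\le i\le l).
\end{equation}

(P2) Every $u$-curve at $x$ has a subarc which follows $x$ for $l$ steps and is mapped by $f^l$ onto a $u$-curve at $f^lx$. The $u$-curves at $x$ obtained in this way from $u$-curves at $f^{-l}x$ converge in $C^1$, uniformly, to $W^u_{loc}(x)$ as $l\to\infty$.

(P3) If an arc crosses $W^s(x)$ transversally, then for some $l$ its image under $f^l$ contains a $u$-curve at $f^lx$. The same $l$ serves for all $C^1$-close arcs.

(P4) $W^s_{loc}(x)$ is a $C^\infty$ graph over the second coordinate, and its points follow $x$ forever.

\subsection{Homoclinic classes}\label{homoclinic}
An ergodic measure $\nu$ of saddle type is \emph{homoclinically related} to a periodic saddle orbit $\cO$ if, for almost every $x$, the curve $W^u(x)$ crosses $W^s(\cO)$ transversally and $W^s(x)$ crosses $W^u(\cO)$ transversally. Two measures are homoclinically related if they are related to a common $\cO$. This is an equivalence relation. Every ergodic measure of positive entropy is related to the periodic orbits of some horseshoe, that is, a transitive locally maximal hyperbolic set of positive entropy. See \cite{Katok} and \cite[Section 2]{BCS1}.

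Fix $o\in\cO$ and charts along $\cO$. We call the $u$-curves at $o$ \emph{base curves}.

\begin{Lem}\label{connect}
Let $\nu$ be related to $\cO$, and fix charts for $\nu$. There are a set $Y$ with $\nu(Y)>0$ and $\inf_Ya>0$, and integers $c,c'\ge0$, such that for every $y\in Y$:
\begin{enumerate}
\item every base curve has a subarc mapped by $f^c$ onto a $u$-curve at $y$;
\item every $u$-curve at $y$ has a subarc mapped by $f^{c'}$ onto a base curve.
\end{enumerate}
\end{Lem}

\begin{proof}
For almost every $x$, some iterate of $W^u_{loc}(o)$ crosses $W^s(x)$ transversally. By (P2) at $o$ and (P3) at $x$, property (1) holds at some iterate of $x$, for some $c$. The set of $y$ where (1) holds for some $c$ is forward invariant by (P2), so it has full measure.

Similarly, almost every $x$ has an iterate $x'$ such that $W^u_{loc}(x')$ crosses $W^s(\cO)$ transversally. By (P2) at $x'$ and (P3) at $\cO$, property (2) holds at some backward iterate of $x'$, for some $c'$. This property is backward invariant, so it holds almost everywhere.

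The sets involved are co-analytic, hence measurable. We fix $c$, $c'$ and a lower bound for $a$ on a set of positive measure.
\end{proof}

\section{Lower bounds}\label{sec-lower}

We prove Theorem \ref{lower} by constructing a Cantor set on every base curve and applying Lemma \ref{slice}(1).

Fix $\cO$ related to $\mu$. For each small rational $\beta$, fix charts for $\mu$ and a set $Y_\mu$ as in Lemma \ref{connect}. Let $z$ be a point at which all these charts are defined and whose orbit visits each $Y_\mu$ with positive frequency in both time directions. Almost every $z$ has these properties. Fix $\varphi$, a measure $\nu\in\cC$, a number $\tau'\in(\tau,\lambda_s)$ and a small $\eta>0$. Put $\kappa'=\kappa(\tau')$. We take $\beta$ much smaller than $\eta$ and $\tau'-\tau$.

A \emph{loop} of length $l$ and stretch $\Delta$ assigns to each base curve a subarc which $f^l$ maps onto a base curve, with derivative at most $\Delta$ along the arc. Loops can be concatenated. Let $Y$ be as in Lemma \ref{connect}, for either of our two measures, and suppose that $y,f^ly\in Y$. That lemma and (P2) give a loop of length $c+l+c'$ whose arcs, after $c$ steps, follow $y$ for $l$ steps. By (P1) its stretch is at most $Ce^{l(\lambda^u+O(\beta))}$, where $\lambda^u$ is the exponent of the measure in question. The loop expands its arcs when $l$ is large.

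\medskip\noindent\textbf{Step 1: free loops.}
Take $\eps$ from Lemma \ref{BK} for $\nu$ and $\eta$. Take charts for $\nu$ of diameter less than $\eps/3$, and a corresponding set $Y$. After shrinking $Y$, the bound of Lemma \ref{BK} is uniform on $Y$. By ergodicity, $\nu(Y\cap f^{-l}Y)\ge\nu(Y)^2/2$ for infinitely many $l$. For large such $l$, a maximal $(l,\eps)$-separated subset of $Y\cap f^{-l}Y$ has at least $\frac12\nu(Y)^2e^{l(h(\nu)-\eta)}$ points.

Fixing one large $l$, we obtain a family $\Gamma$ of \emph{free loops} of a common length $L$, with
\[
\#\Gamma\ge e^{L(h(\nu)-2\eta)}\quad\text{and stretch at most}\quad e^{L(\lambda^u(\nu)+\eta)}.
\]
Points on the arcs of two different free loops are at $d_L$-distance at least $\eps/3$.

\medskip\noindent\textbf{Step 2: target loops.}
Choose $n_i\to\infty$ with $-\ln\varphi(n_i)/n_i\to\tau$. By the choice of $z$ there are $m_i,m_i'$ with
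\[
f^{-m_i}z\in Y_\mu,\quad f^{m_i'}z\in Y_\mu,\quad m_i/n_i\to\tau'/\lambda_s,\quad m_i'/n_i\to\tau'/\lambda_u .
\]
Following the orbit of $z$ between these two visits gives a loop $E_i$ of length $l_i=c+m_i+m_i'+c'$. For large $i$ its stretch is at most $e^{l_i(\lambda_u+\eta)}$, and by \eqref{close} its arcs lie in $B(z,\varphi(n_i))$ after $c+m_i$ steps. The loop must therefore start at time $k_i:=n_i-c-m_i$. Note that
\begin{equation}\label{ratio}
l_i/k_i\to\kappa'/\lambda_u .
\end{equation}

Pass to a subsequence along which $k_i$ and $l_i$ are constant modulo $L$, and $n_1+\dots+n_{i-1}=o(n_i)$. Let $E_i'$ be $E_i$ followed by $L-1$ copies of $E_1$. Its length is a multiple of $L$.

\medskip\noindent\textbf{Step 3: construction of a Cantor set.}
Let $k_0\in[0,L)$ be the residue of the $k_i$. Start with any base curve $\gamma$ at time $k_0$. Concatenate arbitrary free loops, inserting $E_i'$ at time $k_i$ for each $i$. The congruences make this possible, provided the subsequence is sparse enough. Each infinite sequence of free loops determines a point of $\gamma$. These points form a compact set $Z$, and $f^{-k_0}Z\subset\fS$ by Step 2. Let $\pi$ be the measure on $Z$ under which the free loops are independent and uniformly distributed.

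\medskip\noindent\textbf{Step 4: estimate of entropy and dimension.}
Let $t_j$ be the total length, and $\Delta_j$ the product of the stretch bounds, of the loops which precede the $j$-th free loop. Suppose that $E_i'$ is the last target loop before the $(j+1)$-th free loop. Then $jL\ge(1-o(1))k_i$, and the target loops so far have total length $(1+o(1))l_i$. By \eqref{ratio}, for large $j$,
\begin{equation}\label{growth}
t_{j+1}\le jL\big(1+\kappa'/\lambda_u+o(1)\big),\qquad
\ln\Delta_{j+1}\le jL\big(\lambda^u(\nu)+\kappa'+O(\eta)\big).
\end{equation}

Let $x,x'\in Z$ have codes which first differ at the $j$-th free loop. Then $d_L(f^{t_j}x,f^{t_j}x')\ge\eps/3$, so $d(f^{t_j}x,f^{t_j}x')$ is bounded below by a constant. The derivative of $f^{t_j}$ is at most $\Delta_j$ on the arc of $\gamma$ joining $x$ and $x'$. Hence $d(x,x')\ge b/\Delta_j$ for a constant $b>0$. It follows that for every $x\in Z$,
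\[
\pi\big(B_{t_j+L}(x,\eps/3)\big)\le(\#\Gamma)^{-j},\qquad\pi\big(B(x,b/\Delta_j)\big)\le(\#\Gamma)^{-j}.
\]
The mass distribution principles for entropy and dimension, together with \eqref{growth}, give
\[
h_{top}(f,Z)\ge\frac{h(\nu)-2\eta}{1+\kappa'/\lambda_u},\qquad
\dim_HZ\ge\frac{h(\nu)-2\eta}{\lambda^u(\nu)+\kappa'+O(\eta)}.
\]
All horizontal segments of the chart at $o$ are base curves. So Lemma \ref{slice}(1), applied to the Borel set $f^{k_0}\fS$, adds $1$ to the dimension bound. Finally let $\eta\to0$ and $\tau'\to\tau$, and take the supremum over $\nu\in\cC$. \qed

\section{Upper bounds}\label{sec-upper}

\subsection{Reparametrization of curves}
Fix an integer $r\ge2$. A smooth immersion $\gamma:[0,1]\to M$ is \emph{regular} if
\[
\|\gamma^{(i)}\|_\infty\le\tfrac1{10}\min|\gamma'|\qquad(2\le i\le r).
\]
This is a variant of the bounded curves of \cite{Burguet}. The \emph{size} of $\gamma$ is $|\gamma|:=\max|\gamma'|$. A regular curve satisfies
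\begin{equation}\label{chord}
|\gamma|\le1.1\min|\gamma'|,\qquad d(\gamma(t),\gamma(t'))\ge\tfrac12|\gamma|\,|t-t'|.
\end{equation}
For an interval $I\subset[0,1]$, let $\gamma_I$ be the restriction of $\gamma$ to $\overline I$, affinely reparametrized by $[0,1]$. If $\gamma$ is regular, so is $\gamma_I$. Every compact smooth arc is a finite union of regular curves of arbitrarily small size.

Put $\Theta=\max\{\|Df\|,\|Df^{-1}\|\}$. Given $p\ge1$ and $\eps>0$, define for $j\in p\N$
\[
D_j(t):=\max\big(\{1\}\cup\{\eps^{-1}|(f^i\gamma)'(t)|: i\in p\N,\ 0\le i\le j\}\big).
\]
The next lemma is a form of Burguet's reparametrization lemma.

\begin{Lem}\label{tree}
For every $\eta>0$ there are $r$, $p$ and $\eps_0\in(0,1)$ with the following property. Let $\eps\le\eps_0$, and let $\gamma$ be regular with $|\gamma|\le\eps$. Then there are nested partitions $\cI_j$, $j\in p\N$, of $[0,1]$ into intervals, with $\#\cI_j$ bounded independently of $\gamma$, such that:
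\begin{enumerate}
\item For $I\in\cI_j$, the curve $f^j\gamma_I$ is regular of size at most $\eps$. Moreover $|I|\le1/D_j(t)$ for $t\in I$, and $\gamma(I)$ has $d_j$-diameter at most $\Theta^p\eps$.
\item Let $E\subset[0,1]$. Suppose that for each $i\in p\N$ with $0<i\le j$, the set
\[
\{f^i\gamma(t):t\in E,\ D_i(t)>D_{i-p}(t)\}
\]
has diameter at most $\eps$. Then $E$ meets at most $e^{\eta j}$ members of $\cI_j$.
\end{enumerate}
\end{Lem}

In particular, (2) applies to the set $\{D_j=1\}$, for which the hypothesis is vacuous.

\begin{proof}
Let $g=f^p$, extended to a neighbourhood of $M$ by the nearest point projection. Below, $C_r$ depends only on $r$ and $\Theta$. We first claim that if $\sigma$ is regular and small enough in terms of $g$ and $r$, then $[0,1]$ splits into at most $C_r\,p\,\Theta^{2p/(r-1)}$ intervals $I$ with $g\sigma_I$ regular.

By the chain rule,
\[
\|(g\sigma)^{(r)}\|_\infty\le\tfrac1{10}\Theta^p|\sigma|+O_{g,r}(|\sigma|^2)\le\Theta^p|\sigma|,\qquad
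\tfrac12\Theta^{-p}|\sigma|\le|(g\sigma)'|\le\Theta^p|\sigma|.
\]
Cut $[0,1]$ into $\lceil(20\Theta^{2p})^{1/(r-1)}\rceil$ equal intervals $I_0$. For each of them, $u=(g\sigma_{I_0})'$ satisfies $\|u^{(r-1)}\|_\infty\le\frac1{10}\min|u|$. Let $\Pi$ be the Taylor polynomial of $u$ of degree $r-2$. Then $u-\Pi$ and its first $r-1$ derivatives are bounded by $\frac1{10}\min|u|$, and $\max|\Pi|/\min|\Pi|\le3\Theta^{2p}$.

Unless $|\Pi|$ is constant, cut again at the points where $|\Pi|$ is a power of $2$. Since $|\Pi|^2$ is a polynomial, this gives at most $C_rp$ intervals $I_1$. On each of them $|\Pi|$ varies by a factor of at most $2$. Markov's inequality for polynomials now gives
\[
|I_1|^i\max_{I_1}|u^{(i)}|\le C_r\min_{I_1}|u|\qquad(1\le i\le r-1).
\]
Cutting each $I_1$ into $\lceil10C_r\rceil$ equal parts proves the claim. Choose $r$, and then $p$, so that the number of intervals in the claim is at most $e^{\eta p}/6$.

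Let $\cI_0=\{[0,1]\}$. Given $I\in\cI_{j-p}$, apply the claim to $f^{j-p}\gamma_I$. This splits $I$ into intervals $I'$ with $f^j\gamma_{I'}$ regular. If $f^j\gamma_{I'}$ has size $S$, cut $I'$ into $\lceil S/\eps\rceil$ equal parts. These parts form $\cI_j$. Their number is bounded because $S\le\Theta^p\eps$. Property (1) follows from the construction and the nesting.

For (2), it suffices to show that at each step $E$ meets at most six parts of each $I'$. This is clear if $S\le2\eps$. If $S>2\eps$, then \eqref{chord} gives, for every $t\in I'$,
\[
\eps^{-1}|(f^j\gamma)'(t)|>1/|I'|\ge D_{j-p}(t).
\]
So $D_j>D_{j-p}$ on $I'$, and $f^j\gamma(E\cap I')$ has diameter at most $\eps$. By \eqref{chord}, the set $E\cap I'$ has diameter at most $2\eps|I'|/S$. Each part has length at least $\eps|I'|/(2S)$, and (2) follows.
\end{proof}

\subsection{Localization to the homoclinic class}
Let $K$ be the closure of the union of all limit sets $\omega(x)$ which contain $\supp\mu$. It is compact and invariant. For a neighbourhood $V$ of $K$, put $K_V:=\bigcap_{i\ge0}f^{-i}V$. The following lemma adapts the argument given in \cite{BCS1} for transitive sets.

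\begin{Lem}\label{local}
Every ergodic measure $\nu$ on $K$ with positive entropy belongs to $\cC$.
\end{Lem}

\begin{proof}
Let $\nu_1,\nu_2$ be $\mu,\nu$ in either order. Take a horseshoe $\Lambda_i$ related to $\nu_i$ and a periodic orbit $\cO_i\subset\Lambda_i$. It suffices to show that $W^u(\cO_1)$ crosses $W^s(\cO_2)$ transversally.

There is an open quadrilateral $U_i$ with $\nu_i(U_i)>0$ and $\overline{U_i}\cap(\cO_1\cup\cO_2)=\emptyset$, whose boundary consists of two arcs $\partial^sU_i\subset W^s(\cO_i)$ and two arcs $\partial^uU_i\subset W^u(\cO_i)$. Indeed, take a very small set of positive measure, away from $\cO_1\cup\cO_2$, on which the local stable and unstable manifolds vary continuously. No single leaf has positive measure, because $\nu_i$ has no atoms. So two stable and two unstable leaves bound an open quadrilateral of positive measure. By Lemma \ref{connect} and (P2), for $f$ and $f^{-1}$, these four leaves are $C^1$ limits of arcs of $W^s(\cO_i)$ and $W^u(\cO_i)$.

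By the definition of $K$, some orbit visits both $U_1$ and $U_2$ infinitely often. Hence $f^nU_1\cap U_2\neq\emptyset$ for arbitrarily large $n$. For large $n$, the set $f^n\partial^sU_1$ is close to $\cO_1$ and misses $\overline{U_2}$. Likewise $\partial^uU_2$ misses $f^n\overline{U_1}$. In particular $U_2\not\subset f^nU_1$, so the connected set $U_2$ meets the boundary of $f^nU_1$. Thus one of the arcs $\gamma\subset f^n\partial^uU_1$ meets $U_2$, avoids $\partial^uU_2$, and has its endpoints outside $\overline{U_2}$. These properties persist when the stable sides of $U_2$ are slightly moved.

We claim that the points $y\in\Lambda_2$ for which $W^s(y)$ is nowhere tangent to $\gamma$ are dense in $\Lambda_2$. Let $\pi$ be the measure of maximal entropy of $\Lambda_2$, with entropy $h_2>0$. It has full support, and sets of small $d_j$-diameter have measure at most $Ce^{-jh_2}$. Apply Lemma \ref{tree} with $\eta<h_2$ and $\eps$ small.

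Suppose that $W^s(y)$ is tangent to $\gamma$. At the tangency, the forward derivatives along $\gamma$ tend to zero. So there are an iterate $y'$ of $y$, a regular piece $\sigma$ of an iterate of $\gamma$ and a parameter $t$ such that $D_j(t)=1$ and $d_j(y',\sigma(t))\le\eps$ for all $j$. Countably many curves $\sigma$ suffice. For a given $\sigma$, Lemma \ref{tree} covers all such $y'$ by $e^{\eta j}$ sets of $d_j$-diameter at most $(\Theta^p+2)\eps$. They therefore form a $\pi$-null set, which proves the claim.

Now replace the stable sides of $U_2$ by nearby arcs of leaves $W^s(y)$, $y\in\Lambda_2$, which are nowhere tangent to $\gamma$. The arc $\gamma$ must cross one of them, and it does so transversally. Since $W^s(\cO_2)$ accumulates in $C^1$ on these leaves, $\gamma$ also crosses $W^s(\cO_2)$ transversally.
\end{proof}

\subsection{A pressure estimate for curves}

\begin{Prop}\label{pressure}
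Let $0<s<1$, and let $\eta,r,p,\eps$ be as in Lemma \ref{tree}. For every large $q\in p\N$ there is a neighbourhood $V$ of $K$ such that every regular $\gamma$ with $|\gamma|\le\eps$ satisfies
\[
\sum_{I\in\cI_q,\ \gamma(I)\cap V\ne\emptyset}|I|^s\le e^{q(P(s)+3\eta)}.
\]
If (A) holds, the same is true with $f^{-1}$ in place of $f$.
\end{Prop}

\begin{proof}
Let $g=f^p$. Let $X$ be the unit disc bundle of $M$ with its zero section collapsed to a single point $0$. Concretely, we identify $w\in T_xM$, $|w|\le1$, with the point $(|w|x,w)$ of a Euclidean space. This makes $X$ a compact metric space. Define
\[
G(w)=\frac{Dg\,w}{\max\{1,|Dg\,w|\}},\qquad\psi(w)=-s\ln\max\{1,|Dg\,w|\}.
\]
Both are continuous on $X$. Write $S_j\psi=\sum_{i<j}\psi\circ G^i$. For $w(t)=\gamma'(t)/\eps$, induction on $j$ gives
\begin{equation}\label{model}
G^jw(t)=\frac{(g^j\gamma)'(t)}{\eps D_{pj}(t)},\qquad e^{S_j\psi(w(t))}=D_{pj}(t)^{-s}.
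\end{equation}
In particular, $G^jw(t)$ is a unit vector whenever $D_{pj}(t)>D_{p(j-1)}(t)$.

Let $X_K\subset X$ be the compact $G$-invariant set of vectors based in $K$. We show that the topological pressure of $\psi$ on $X_K$ is at most $pP(s)$. By the variational principle it suffices to prove
\begin{equation}\label{vp}
h(G,\hat\nu)+\int\psi\,d\hat\nu\le pP(s)
\end{equation}
for every ergodic measure $\hat\nu$ on $X_K$. For the Dirac mass at $0$, the left side vanishes.

Any other $\hat\nu$ is carried by nonzero vectors and projects to a $g$-ergodic measure $\nu'$ on $K$. In polar coordinates, $G$ is obtained from $g$ by two successive extensions, with fibres a circle and an interval. The fibre maps are monotone, so separated sets in a fibre grow at most linearly. By the Ledrappier--Walters formula \cite{LW}, $h(G,\hat\nu)=h(g,\nu')$. If this entropy is zero, then \eqref{vp} holds because $\psi\le0$.

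Otherwise $\nu=\frac1p\sum_{i<p}f^i_*\nu'$ is $f$-ergodic with entropy $h(g,\nu')/p$, and $\nu\in\cC$ by Lemma \ref{local}. We have
\[
\ln|G^jw|=\ln|Dg^jw|+s^{-1}S_j\psi(w).
\]
For almost every $w$, the left side is bounded along a subsequence, by Poincar\'e recurrence. Hence $-s^{-1}\int\psi\,d\hat\nu$ is a Lyapunov exponent of $(g,\nu')$. It is nonnegative, so it equals $p\lambda^u(\nu)$. This proves \eqref{vp}.

Choose a radius less than $\eps/2$ such that $\psi$ varies by less than $\eta$ on balls of that radius. For large $j=q/p$, the pressure bound gives a cover of $X_K$ by open Bowen balls $B_\alpha\subset X$ for $G$, of that radius and of length $j+1$, with
\[
\sum_\alpha\sup_{B_\alpha}e^{S_j\psi}\le e^{q(P(s)+2\eta)}.
\]
By compactness, their union contains all vectors based in some neighbourhood $V$ of $K$.

Put $E_\alpha=\{t:w(t)\in B_\alpha\}$. Two unit vectors at distance at most $\eps$ in $X$ have base points at distance at most $\eps$. So $E_\alpha$ satisfies the hypothesis of Lemma \ref{tree}(2), and it meets at most $e^{\eta q}$ members $I$ of $\cI_q$. By Lemma \ref{tree}(1) and \eqref{model}, each of them satisfies $|I|^s\le\sup_{B_\alpha}e^{S_j\psi}$. Summing over $\alpha$ gives the estimate.

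For $f^{-1}$ the same proof applies, with $\lambda^s(\nu)$ in place of $\lambda^u(\nu)$. Under (A) these two numbers are equal.
\end{proof}

\subsection{Geometry of the target}\label{targets}
For the rest of this section, $\tau<\tau_1$ are rational numbers with $0<\tau<\lambda_s$, and $\kappa=\kappa(\tau)$. Put
\[
W=W(z):=\{x:d(f^nx,z)\le e^{-\tau_1n}\text{ for infinitely many }n\}.
\]
This set contains $\fS(f,\varphi,z)$ whenever the shrinking rate of $\varphi$ exceeds $\tau_1$. The bounds in Theorem \ref{upper} are continuous in $\tau$. So it suffices to prove them for $W(z)$ and almost every $z$.

For almost every $z$, the orbit of $z$ is dense in $\supp\mu$. Then $\omega(x)\supset\supp\mu$, and hence $\omega(x)\subset K$, for every $x\in W$. Since $fW\subset W$, every neighbourhood $V$ of $K$ satisfies
\begin{equation}\label{trap}
W\subset\bigcup_{i\ge0}f^{-i}(W\cap K_V).
\end{equation}

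Let $m=m(n)$ and $N=N(n)$ be any integers with
\[
m/n\to\tau/\lambda_s,\qquad(N-m)/n\to\tau/\lambda_u,
\]
and put $k=n-m$. Then $N\lambda_u/k\to\kappa$. Write
\[
z_n=f^{-m}z,\qquad T_n=T_n(z)=f^{-m}\overline B(z,e^{-\tau_1n}),
\]
so that $W=\limsup_n f^{-k}T_n$. Constants in $O(\eta)$ depend only on $f$, $\mu$ and $\tau$.

\begin{Lem}\label{target}
For every $\eta>0$ there are $\eps_1>0$ and charts for $\mu$ such that for almost every $z$, every choice of $m$ and $N$ as above, and all large $n$:
\begin{enumerate}
\item $d(f^iy,f^iz_n)\le1/n$ for $y\in T_n$ and $0\le i\le N$;
\item $T_n$ lies within distance $e^{-N\lambda_u+\eta n}$ of $W^s_{loc}(z_n)$;
\item if $v$ is a tangent vector at a point of $T_n$, $|v|\le e^{-\eta n}$, and $|Df^jv|\ge1$ for some $0\le j\le N$, then $|Df^Nv|\ge e^{(N-j)\lambda_u-\eta n}$;
\item $\mu(B_j(z_n,\eps_1))\le e^{-jh(\mu)+\eta n}$ for $0\le j\le N$.
\end{enumerate}
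\end{Lem}

\begin{proof}
Take $\beta$ much smaller than $\eta$ and $\tau_1-\tau$. For $-m\le i\le N-m$ we have $a(f^iz)\ge e^{-O(\beta)n}$. In charts, a forward step expands distances by at most $e^{\lambda_u+O(\beta)}$, and a backward step by at most $e^{\lambda_s+O(\beta)}$. So throughout this range, the iterates of the ball have radius at most $e^{-(\tau_1-\tau)n/2}$ in the charts. This gives (1), and shows that $T_n$ follows $z_n$ for $N$ steps.

For (2), compare $y\in T_n$ with the point of $W^s_{loc}(z_n)$ that has the same second coordinate. By (P1) and (P4), their difference grows by $e^{\lambda_u+O(\beta)}$ at each step, and it is still bounded after $N$ steps.

In (3), the chart norm of $Df^jv$ exceeds that of $v$. By (P1), $Df^jv$ lies in the cone and is expanded at each remaining step. Returning to the Riemannian norm costs a factor $e^{O(\beta)n}$.

For (4), take $\eta'$ much smaller than $\eta$. Lemma \ref{BK} gives $\eps_1$ and a set of positive measure on which $\mu(B_j(\cdot,\eps_1))\le Ce^{-j(h(\mu)-\eta')}$ for all $j$. By the ergodic theorem, $f^iz_n$ belongs to this set for some $i$ with $0\le i=o(n)$. For $j\le i$ the bound is trivial. For $j>i$ use $B_j(z_n,\eps_1)\subset f^{-i}B_{j-i}(f^iz_n,\eps_1)$.
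\end{proof}

\subsection{Proof of Theorem \ref{upper}}
All parameters below can be taken from countable sets, so we discard only one null set of points $z$.

\medskip\noindent\textbf{Proof of item (1).}
By Lemma \ref{local} and the variational principle, $h_{top}(f,K)\le h^*$. Given $\eps,\eta>0$, choose $q$ and a cover of $K$ by at most $e^{q(h^*+\eta)}$ open sets of $d_q$-diameter less than $\eps$. Let $V$ be their union. For each $i$, the set $f^{-i}K_V$ is covered by $C_ie^{k(h^*+\eta)}$ sets of $d_k$-diameter less than $\eps$. By Lemma \ref{target}(1), for large $n$ their intersections with $f^{-k}T_n$ have $d_{k+N}$-diameter less than $\eps$.

We sum over $n$ and use \eqref{trap}. The entropy of $W$ at scale $\eps$ is then at most
\[
(h^*+\eta)\lim_{n\to\infty}\frac{k}{k+N}=\frac{\lambda_u}{\lambda_u+\kappa}(h^*+\eta).
\]
Let $\eta,\eps\to0$.

\medskip\noindent\textbf{Proof of item (2).}
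Let $s_0=\max\{s_\tau,s'_\tau\}\in(0,1)$ and $s_0<s<1$. By definition, $P(s_0)\le\kappa\min\{s_0,\delta\}$. Since $\lambda^u(\nu)\ge h(\nu)-s_0\lambda^u(\nu)$, we have $P(s)\le(1-s+s_0)P(s_0)$. Therefore
\begin{equation}\label{gap}
P(s)<\kappa\min\{s,\delta\}.
\end{equation}
Take $\eta$ small. Then take $\eps_1$ from Lemma \ref{target}, and $r,p,\eps$ from Lemma \ref{tree} with $2\Theta^p\eps<\eps_1$. Take $q$ and a closed $V$ from Proposition \ref{pressure}. Choose $m$ and $N$, independent of $z$, with $k\in q\N$ and $N\in p\N$. Let $Z_n$ be the set of $z$ for which (1), (3) and (4) of Lemma \ref{target} hold at time $n$.

We claim that for large $n$, every regular curve $\sigma$ with $|\sigma|\le\eps e^{-\eta n}$ satisfies
\begin{equation}\label{average}
\int_{Z_n}\cH^s_\infty\big(\sigma^{-1}T_n(z)\big)\,d\mu(z)\le e^{-N\lambda_u\min\{s,\delta\}+O(\eta)n}.
\end{equation}
Apply Lemma \ref{tree} to $\sigma$. For $z\in Z_n$, the set $E=\sigma^{-1}T_n(z)$ meets at most $e^{\eta N}$ members of $\cI_N$, by Lemma \ref{target}(1). For $t\in E$, let $j\le N$ be the largest multiple of $p$ with $D_j(t)=1$. Then
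\[
D_N(t)\ge e^{(N-j-p)\lambda_u-\eta n}.
\]
This is trivial if $j=N$. Otherwise it is Lemma \ref{target}(3), applied to $\sigma'(t)/\eps$ at time $j+p$. By Lemma \ref{tree}(1), this bounds the length of the member of $\cI_N$ containing $t$.

Let $Z_{n,j}$ be the set of $z\in Z_n$ such that $T_n(z)$ meets $\sigma(\{D_j=1\})$. We have shown that
\[
\cH^s_\infty\big(\sigma^{-1}T_n(z)\big)\le\sum_{j\in p\N,\ j\le N}\mathbf 1_{Z_{n,j}}(z)\,e^{-s(N-j)\lambda_u+O(\eta)n}.
\]
The set $\{D_j=1\}$ meets at most $e^{\eta j}$ members $I$ of $\cI_j$. If $z,z'\in Z_n$ and both $T_n(z)$ and $T_n(z')$ meet the same $\sigma(I)$, then
\[
d_j(f^{-m}z,f^{-m}z')\le\Theta^p\eps+2/n<\eps_1 .
\]
By Lemma \ref{target}(4) and the invariance of $\mu$, we get $\mu(Z_{n,j})\le e^{-jh(\mu)+O(\eta)n}$. Since
\[
jh(\mu)+s(N-j)\lambda_u\ge N\lambda_u\min\{s,\delta\},
\]
the claim \eqref{average} follows.

Now let $\gamma$ be regular with $|\gamma|\le\eps$. Applying Proposition \ref{pressure} $k/q$ times, we cover $\gamma^{-1}K_V$ by intervals $I$ such that $f^k\gamma_I$ is regular of size at most $\eps$ and $\sum|I|^s\le e^{k(P(s)+3\eta)}$. Cut each $I$ into $\lceil e^{\eta n}\rceil$ equal parts, and apply \eqref{average} to their images under $f^k\gamma$. This gives
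\[
\int_{Z_n}\cH^s_\infty\big(\gamma^{-1}(K_V\cap f^{-k}T_n(z))\big)\,d\mu(z)\le e^{k(P(s)-\kappa\min\{s,\delta\})+O(\eta)n}.
\]
By \eqref{gap}, the right side is summable in $n$ if $\eta$ was chosen small enough. It does not depend on $\gamma$.

Cover $M$ by finitely many smooth charts, and let $\gamma$ range over the straight segments of a fixed small length in these charts. They are regular curves of size at most $\eps$. The integrand is upper semicontinuous in $(z,\gamma)$, so Fubini's theorem applies. Almost every $z$ lies in $Z_n$ for all large $n$. Hence, for almost every $z$, almost every line meets $W(z)\cap K_V$ in dimension at most $s$. By Lemma \ref{slice}(2) and \eqref{trap}, $\dim_HW(z)\le1+s$. Let $s\to s_0$.

\medskip\noindent\textbf{Proof of item (3) under (A).}
Let $s_\tau<s<1$, so that $P(s)<\kappa s$. We pull the target back in two-dimensional pieces and keep track of their area. By (A) there is $J\ge1$ such that $|\det Df^i|\le J$ for all $i\in\mathbb Z$.

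Take $\eta$ small, and take $r,p,\eps,q,V$ from Proposition \ref{pressure} for $f^{-1}$, with $4J\le e^{\eta q}$. Let $V'$ be a neighbourhood of $K$ whose closure lies in the interior of $V$. Below, $C_q$ denotes constants which depend only on these choices.

A \emph{tube} is the closed $\rho$-neighbourhood in $M$ of $\gamma$, where $\gamma$ is a regular curve of size at most $\eps$ or a point (of size $0$). Its \emph{weight} is $A=\rho(|\gamma|+\rho)$. A tube is covered by $1+|\gamma|/\rho$ balls of radius $2\rho$. So if $A\le1$,
\begin{equation}\label{content}
\cH^{1+s}_\infty(\text{tube})\le CA^s .
\end{equation}
We show that there are $Q\ge q$ and $A_*>0$ with the following property.
\begin{itemize}
\item[$(\star)$] For every tube $T$ of weight $A\le A_*$ there is $l\in\{q,Q\}$ such that $f^{-l}(T\cap V')$ is covered by tubes whose weights $A'$ satisfy
\[
A'\le e^{\eta l}A,\qquad\sum(A')^s\le e^{l(P(s)+4\eta)}A^s .
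\]
\end{itemize}
We distinguish two cases, according to a small constant $\theta>0$ chosen in terms of the $C_q$.

\emph{Thin tubes: $\rho\le\theta|\gamma|$.} Take $l=q$ and $g=f^{-q}$. Let $x\in T\cap V'$, and choose $t$ with $d(x,\gamma(t))\le\rho$. Since $\rho\le\sqrt{A_*}$, we have $\gamma(t)\in V$ if $A_*$ is small. So $t$ lies in one of the intervals $I$ counted in Proposition \ref{pressure}. Put $u=(g\gamma)'(t)$, so that $|\gamma|/C_q\le|u|\le C_q|\gamma|$. Taylor's formula gives
\[
gx=g\gamma(t)+\alpha u+w+O(C_q\rho^2),
\]
where $w$ is a tangent vector orthogonal to $u$ and $|\alpha|\le C_q\rho/|\gamma|$. The bound on the Jacobian gives $|u|\,|w|\le J\rho|\gamma|$.

If $t+\alpha\in I$, then for small $\theta$,
\[
d\big(gx,g\gamma(t+\alpha)\big)\le\frac{J\rho|\gamma|}{|u|}+\frac{C_q\rho^2}{|\gamma|}\le\frac{2J\rho|\gamma|}{|u|}\le\rho_I:=\frac{3J\rho|\gamma|\,|I|}{|g\gamma_I|}.
\]
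The last inequality uses \eqref{chord} for $g\gamma_I$. If $t+\alpha\notin I$, then $gx$ is within $C_q\rho$ of an endpoint of $g\gamma_I$.

So $g(T\cap V')$ is covered by the tubes of radius $\rho_I$ around the curves $g\gamma_I$, together with balls of radius $C_q\rho$ around their endpoints. There are at most $C_q$ of these sets. Since $\rho_I\le C_q\rho$ and $\rho^2\le\theta A$, their weights are at most $3J|I|A+C_q\theta A$ and $C_q\theta A$ respectively. For small $\theta$, every weight is at most $4JA$. Proposition \ref{pressure} then gives
\[
\sum(A')^s\le\big(3Je^{q(P(s)+3\eta)}+1\big)A^s\le e^{q(P(s)+4\eta)}A^s .
\]

\emph{Thick tubes: $\rho>\theta|\gamma|$.} Choose $Q\ge q$ with $8J(1+1/\theta)\le e^{\eta Q}$, and take $l=Q$. The tube lies in a ball of radius $R=\rho+|\gamma|$, and $R^2\le(1+1/\theta)A$. Let $\sigma_1\ge\sigma_2$ be the singular values of $Df^{-Q}$ at the centre. The image of the ball lies within $O_Q(R^2)$ of an ellipse with semi-axes $R\sigma_1$ and $R\sigma_2$. If $A_*$ is small in terms of $Q$, the image therefore lies in the tube of radius $2R\sigma_2$ around a geodesic segment of size $2R\sigma_1$. This segment is regular, since it is short. The new tube has weight at most $8JR^2\le e^{\eta Q}A$. This proves $(\star)$.

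By (P4), there is a set of positive measure on which $W^s_{loc}$ is a union of a bounded number of regular curves of size at most $\eps$. For almost every $z$, the ergodic theorem allows us to choose $m(n)$ so that $z_n$ belongs to this set. By Lemma \ref{target}(2), $T_n$ is then covered by a bounded number of tubes of weight at most $A_0=e^{-\kappa k+O(\eta)n}$.

Apply $(\star)$ repeatedly, stopping each tube once it has been pulled back by more than $k-Q$ steps. All weights stay below $A_0e^{\eta k}$, which is less than $A_*$ for small $\eta$ and large $n$. The restriction to $V'$ loses no point of a forward orbit that starts in $K_{V'}$. The remaining fewer than $Q$ steps change Hausdorff contents by a bounded factor. By \eqref{content},
\[
\cH^{1+s}_\infty(K_{V'}\cap f^{-k}T_n)\le e^{k(P(s)-\kappa s)+O(\eta)n}.
\]
For small $\eta$ this is summable in $n$. By \eqref{trap}, $\dim_HW\le1+s$.

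\medskip\noindent\textbf{Proof of item (3) under (C).}
Again let $s_\tau<s<1$. Limit sets are chain transitive, so $K$ lies in the chain recurrence class of $\supp\mu$ and is hyperbolic. We use an adapted metric. Extend $\phi=\ln\|Df|_{E^u}\|$ continuously to a neighbourhood of $K$. Near $K$, choose a continuous invariant unstable cone field whose vectors are expanded by factors between $e^{\phi-\eta}$ and $e^{\phi+\eta}$. Write $S_k\phi=\sum_{i<k}\phi\circ f^i$.

By Lemma \ref{local}, the pressure of $-s\phi$ on $K$ is at most $P(s)$. Fix a small $\eps$, cover $K$ by Bowen balls of one large length, and let $V$ be their union. Concatenating these balls, we cover $K_V$ by sets $B_\alpha$ of $d_k$-diameter at most $\eps$, with
\[
\sum_\alpha\sup_{B_\alpha}e^{-sS_k\phi}\le Ce^{k(P(s)+O(\eta))}.
\]

Let $\gamma$ be a short segment tangent to the cones, and let $x,x'\in\gamma\cap K_V\cap B_\alpha\cap f^{-k}T_n$. By Lemma \ref{target}(1), $d_{k+N}(x,x')\le\eps$. A short arc tangent to the cones has length comparable to the distance between its endpoints. By induction, the arc joining $x$ and $x'$ has length $O(\eps)$ for $k+N$ steps. Hence
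\[
d(x,x')\le e^{-S_{k+N}\phi(x)+O(\eta)n}.
\]
By Lemma \ref{target}(1) and the ergodic theorem, $S_N\phi(f^kx)\ge N\lambda_u-O(\eta)n$. Therefore
\[
\cH^s_\infty(\gamma\cap K_V\cap f^{-k}T_n)\le e^{k(P(s)-\kappa s)+O(\eta)n},
\]
and $\dim_H(\gamma\cap K_V\cap W)\le s$ if $\eta$ is small. Near each point of $K_V$, this applies to all lines of a chart in an open set of directions. Lemma \ref{slice}(2) and \eqref{trap} give $\dim_HW\le1+s$. \qed

\section{Applications}\label{sec-app}

\subsection{Proof of Theorem \ref{main}}
Under (B), every $\nu\in\cC$ satisfies
\[
h(\nu)-\kappa\delta\le h(\nu)-\kappa s_\tau\le s_\tau\lambda^u(\nu),
\]
so $s'_\tau\le s_\tau$. Items (1) and (2) now follow from Theorems \ref{lower} and \ref{upper}.

If $\tau\ge\lambda_s$, then $\fS$ is contained in the shrinking target set of $e^{-\tau'n}$ for each $\tau'<\lambda_s$. As $\tau'\to\lambda_s$ we have $\kappa(\tau')\to\infty$. Theorem \ref{upper} then gives $h_{top}(f,\fS)=0$ and $\dim_H\fS\le1$.

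If $\tau>\lambda_s$, the first paragraph of the proof of Lemma \ref{target} applies with $m=N=n$. It shows that the diameter of $f^{-n}B(z,\varphi(n))$ is exponentially small in $n$. Hence $\dim_H\fS=0$. \qed

\subsection{Proof of Corollary \ref{rigid}}
Let $\mu$ be the normalized area. Then $h(\mu)=\lambda_s=\lambda_u=\lambda$ and $\kappa=2\lambda\tau/(\lambda-\tau)$. Taking $\nu=\mu$ in Theorem \ref{main}(2) gives
\[
\dim_H\fS\ge1+\frac{\lambda}{\lambda+\kappa}=\frac{2\lambda}{\lambda+\tau}.
\]
If $f$ is smoothly conjugate to a linear automorphism, then $h(\nu)\le\lambda^u(\nu)=\lambda$ for all $\nu$, and equality holds.

Conversely, suppose that equality holds, and let $\phi=\ln\|Df|_{E^u}\|$. Then $\mu$ is the equilibrium state of $-s_\tau\phi$, where $s_\tau<1$. It is also the equilibrium state of $-\phi$. H\"older potentials with the same equilibrium state differ by a coboundary and a constant \cite{Bowen75}. So $\phi$ is cohomologous to the constant $\lambda$.

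It follows that $h_{top}(f,\mathbb T^2)=\lambda$ and that every periodic orbit has exponents $\pm\lambda$. The map $f$ is topologically conjugate to a linear automorphism \cite{KH}. That automorphism has the same entropy, so its exponents are also $\pm\lambda$. A conjugacy between $C^\infty$ Anosov diffeomorphisms of $\mathbb T^2$ which preserves the exponents of periodic orbits is $C^\infty$ \cite{Llave}. \qed

\subsection{Proof of Theorem \ref{example}}
We build an affine horseshoe with an extra branch that turns unstable leaves into stable ones. The idea of steering orbits through the tangencies of an affine horseshoe goes back to Colli and Vargas \cite{CV}.

\medskip\noindent\textbf{Step 1: the map.}
Write points of $[0,1]^2\subset(\R/3\mathbb Z)^2$ in base $7$, and let a bar denote the substitution $a\mapsto6-a$ of digits. For an integer $b\ge2$, consider the words of length $b$
\[
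e_0=0^b,\qquad e_2=40^{b-1},\qquad e_4=60^{b-1},\qquad e_6=6^b .
\]
We require $f$ to have four affine branches:
\[
f(0.a\xi,\ 0.\zeta)=(0.\xi,\ 0.e_a\zeta)\quad(a=0,2,6),\qquad
f(0.4\xi,\ 0.\zeta)=(0.\zeta,\ 0.e_4\bar\xi).
\]

The same formulas with each $e_a$ replaced by the digit $a$ define orientation-preserving affine maps from four disjoint rectangles onto four disjoint rectangles. They extend to a $C^\infty$ diffeomorphism $H$ of the torus, which does not depend on $b$. The words $e_a$ are ordered like the digits $a$. So there is a $C^\infty$ circle diffeomorphism $\chi_b$ with $\chi_b(0.a\zeta)=0.e_a\zeta$ for $a=0,2,4,6$, whose derivative is bounded above independently of $b$. Put $f=(\mathrm{id}\times\chi_b)\circ H$. Then $\|Df\|\le e^{c_0}$, with $c_0$ independent of $b$.

The branches $0$ and $6$ form a horseshoe. Let $\mu$ be an ergodic measure of entropy $(\ln2)/b$, supported on the points whose itineraries are bi-infinite concatenations of $e_0$ and $e_6$. Then $\lambda_u=\ln7$ and $\lambda_s=b\ln7$. Since $h(\nu)\le\lambda^u(\nu)\le c_0$ and $\kappa\ge\tau$, we have
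\[
s_\tau\le\frac{c_0}{c_0+\tau}.
\]
Fix $\tau$ so that the right side is less than $\eps$, and then take $b$ large. Note that $\kappa\to\tau$ as $b\to\infty$.

\medskip\noindent\textbf{Step 2: hitting the target.}
Let $z\in\supp\mu$ have itinerary $(z_i)_{i\in\mathbb Z}$. For large $n$, choose $m=\tau n/\lambda_s+O(1)$ and $m'=\tau n/\lambda_u+O(1)$ such that $7^{-bm}+7^{-m'}<e^{-\tau n}$ and
\[
z_{-m}\cdots z_{m'-1}=e_{u_t}\cdots e_{u_1},\qquad u_i\in\{0,6\},\quad t=(m+m')/b .
\]
A point with this itinerary at times $-m,\dots,m'-1$ lies within $e^{-\tau n}$ of $z$.

Start at a time $n_0$, much smaller than $n$, with a full horizontal segment $[0,1]\times\{y\}$. Put $k=n-n_0-m-t-2$, which is positive for large $b$. For each $w\in\{0,6\}^k$, consider the subsegment
\[
x=0.w\,2\,u_1\cdots u_t\,4\,\xi,\qquad\xi\text{ arbitrary}.
\]
After $k+t+2$ steps it is mapped to the points
\[
(0.e_{u_t}\cdots e_{u_1}e_2\cdots,\ 0.e_4\bar\xi),
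\]
whose first coordinate does not depend on $\xi$. During the next $bt$ steps, these points have the itinerary above. So they lie in $B(z,e^{-\tau n})$ at time $n$.

After these $bt$ steps, the first coordinate begins with $e_2$, hence with the digit $4$. The second coordinate is $0.\omega\bar\xi$, where $\omega$ is a word in the digits $0$ and $6$ of length $b^2t+b$. One more step exchanges the coordinates, and $b^2t+b$ further steps remove $\omega$. The image is again a full horizontal segment, parametrized by $0.\bar\xi$. The time needed does not depend on $w$.

\medskip\noindent\textbf{Step 3: estimate of the dimension.}
Repeat Step 2 along a rapidly increasing sequence of times $n$. On every segment $[0,1]\times\{y\}$ we obtain a Cantor subset of $\fS$. At each stage, $k$ digits are chosen freely from two values and $t+2$ digits are prescribed. Since $t/(n-m)\to\kappa/(b\ln7)$, the mass distribution principle shows that this Cantor set has dimension at least
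\begin{equation}\label{exdim}
\frac{\ln2}{\ln7}\Big(1-\frac{\kappa}{b\ln7}\Big).
\end{equation}
For large $b$ this exceeds $1/3$. Lemma \ref{slice}(1) gives $\dim_H\fS\ge4/3$. \qed

\begin{Rem}
In this example $\delta=\ln2/(b\ln7)$. So \eqref{exdim} equals $(h(\nu)-\kappa\delta)/\lambda^u(\nu)$, where $\nu$ is the measure of maximal entropy of the two-branch horseshoe. This is exactly the expression which defines $s'_\tau$ in Theorem \ref{upper}.
\end{Rem}

\end{document}
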